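\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}
\title{Short proofs of Morris's criteria for the stability of the finiteness property and for the uniqueness of Barabanov norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I.~D.~Morris showed that his \emph{strong finiteness hypothesis}, which forces the joint spectral radius of an irreducible tuple of matrices to be attained by a periodic product, survives small perturbations of the tuple. We prove this theorem by taking the upper limit of three equations. The argument needs no uniform equivalence of Barabanov norms, no compactness theorem for families of functions, and no continuity of the joint spectral radius. We also give a direct proof of Morris's uniqueness theorem for Barabanov norms. As complements, we express the strong finiteness hypothesis without reference to Barabanov norms, and show that a conjectured extension of the stability theorem to extremal norms is false.
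\\
\\
MSC codes: 15A18, 15A60.
\end{abstract}

\section{Introduction}

Let $\cA=(A_1,\ldots,A_r)$ be a tuple of $d\times d$ matrices over $\KK$, where $\KK$ is $\RR$ or $\CC$. For a word $w=(w_1,\ldots,w_m)$ in the letters $1,\ldots,r$ we write $|w|=m$ and $A_w=A_{w_m}\cdots A_{w_1}$, the empty word giving the identity. The \emph{joint spectral radius} of Rota and Strang \cite{RS} is
\[\varrho(\cA)=\lim_{m\to\infty}\max_{|w|=m}\|A_w\|^{1/m}=\inf_{m\geq1}\max_{|w|=m}\|A_w\|^{1/m},\]
and any operator norm may be used in this formula. The tuple has the \emph{finiteness property} if $\varrho(\cA)=\rho(A_w)^{1/|w|}$ for some nonempty word $w$, where $\rho$ is the ordinary spectral radius. Lagarias and Wang \cite{LW} conjectured that this is always so, and Bousch and Mairesse \cite{BM} showed that it is not. Morris \cite{M1} then found an open condition which implies the finiteness property, together with a criterion for the uniqueness of Barabanov norms. Our purpose is to give simpler proofs of both results in their full generality.

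We first fix some notation. From now on $\|\cdot\|$ is the Euclidean norm, a unit vector is one of Euclidean length one, and $e_1,\ldots,e_d$ is the standard basis. Other norms are written $p$ or $q$, and we use the same symbol for a norm and for its operator norm. A tuple is \emph{irreducible} if its matrices have no common invariant subspace besides $\{0\}$ and $\KK^d$. The irreducible tuples form an open subset $\mathcal{I}_r(\KK^d)$ of the space of all $r$-tuples.

A norm $p$ on $\KK^d$ is a \emph{Barabanov norm} for $\cA$ if
\begin{equation}\label{bar}
\max_{1\leq i\leq r}p(A_ix)=\lambda\, p(x)\qquad\text{for all }x\in\KK^d
\end{equation}
with $\lambda=\varrho(\cA)$. The last requirement is redundant. Indeed, iterating \eqref{bar} gives $\max_{|w|=m}p(A_wx)=\lambda^mp(x)$, so that $\max_{|w|=m}p(A_w)=\lambda^m$ for all $m$. Thus
\begin{equation}\label{auto}
\text{a norm which solves \eqref{bar} for some $\lambda\geq0$ has $\lambda=\varrho(\cA)$,}
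\end{equation}
and every Barabanov norm satisfies $p(A_w)\leq\varrho(\cA)^{|w|}$. Barabanov's theorem \cite{Ba,W1} states that every irreducible tuple has a Barabanov norm. We shall use it only for Corollary \ref{fin} and Theorem \ref{crit}.

Write $z\sim\omega$ if the word $z$ is a cyclic permutation of the word $\omega$. Following \cite{M1}, a tuple $\cA\in\mathcal{I}_r(\KK^d)$ satisfies the \emph{strong finiteness hypothesis} with \emph{characteristic word} $\omega$, where $|\omega|=n\geq1$, if
\[p(A_z)<\varrho(\cA)^n\]
for every Barabanov norm $p$ for $\cA$ and every word $z\nsim\omega$ of length $n$. The main theorem of \cite{M1} is the following.

\begin{theorem}[Morris]\label{stab}
For all $r,d\geq1$ and every nonempty word $\omega$, the tuples which satisfy the strong finiteness hypothesis with characteristic word $\omega$ form an open subset of $\mathcal{I}_r(\KK^d)$.
\end{theorem}

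\begin{corollary}[Morris]\label{fin}
If $\cA\in\mathcal{I}_r(\KK^d)$ has characteristic word $\omega$, then $\varrho(\cB)=\rho(B_\omega)^{1/|\omega|}$ for every $\cB\in\mathcal{I}_r(\KK^d)$ sufficiently close to $\cA$.
\end{corollary}

The proof of Theorem \ref{stab} in \cite{M1} takes place in a metric space of norms. A theorem of Wirth \cite[Theorem 4.1]{W1} shows that the normalised Barabanov norms of nearby tuples are uniformly equivalent, and the Arzel\`a--Ascoli theorem extracts a convergent sequence from them. It follows that the supremum of $p(A_z)$ over all Barabanov norms is attained and is upper semicontinuous in $\cA$. The proof ends with the continuity of $\varrho$, which comes from the Berger--Wang formula \cite{BW}.

All of these steps can be omitted, because the norms do not have to converge. Upper limits commute with finite maxima, so the pointwise upper limit of solutions of \eqref{bar} is again a solution. At first it is only a seminorm, but its kernel is invariant, and irreducibility of the limiting tuple makes it a norm. The value of the joint spectral radius then comes from \eqref{auto}. The complete argument is in \S\ref{pstab}, and the only theorem it uses is that of Bolzano and Weierstrass.

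Morris remarks that his hypothesis is hard to check, and one reason is that it involves all Barabanov norms at once. The next result replaces this family of norms by finitely many matrix products. It is not needed for our proof of Theorem \ref{stab}, but it gives a second proof in which the norms of different tuples are never compared.

\begin{theorem}\label{crit}
Let $\cA\in\mathcal{I}_r(\KK^d)$ with $\varrho(\cA)=1$, and let $z$ be a word. Then $p(A_z)<1$ for every Barabanov norm $p$ if and only if there is $m\geq1$ such that
\begin{equation}\label{cert}
\max_{|w|=m}|\langle A_wA_zu,v\rangle|<\max_{0\leq|w|\leq m}|\langle A_wu,v\rangle|
\end{equation}
for all unit vectors $u,v\in\KK^d$.
\end{theorem}

We turn to uniqueness. An arbitrary tuple $\cA$ is \emph{relatively product bounded} if $\varrho(\cA)>0$ and the matrices $\varrho(\cA)^{-|w|}A_w$ form a bounded set. Its \emph{limit semigroup} $\mathcal{S}(\cA)$, introduced in \cite{W1}, then consists of all limits of such matrices along sequences of words whose lengths tend to infinity. The \emph{rank one property} means that every nonzero element of $\mathcal{S}(\cA)$ has rank one. The \emph{unbounded agreements property} means that any two sequences $i,j\colon\NN\to\{1,\ldots,r\}$ for which neither $\varrho(\cA)^{-m}A_{i(m)}\cdots A_{i(1)}$ nor $\varrho(\cA)^{-m}A_{j(m)}\cdots A_{j(1)}$ tends to zero have arbitrarily long common blocks: for each $\ell$ there are $a,b$ with $i(a+t)=j(b+t)$ for $1\leq t\leq\ell$.

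\begin{theorem}[Morris]\label{uniq}
If $\cA$ is relatively product bounded and has the rank one property and the unbounded agreements property, then any two Barabanov norms for $\cA$ are proportional.
\end{theorem}

The original proof argues by contradiction, using trajectories confined to the two sets on which the ratio of the norms is extreme. We compare the values of the ratio at two arbitrary vectors directly.

In \S\ref{examples} we give two examples. The first illustrates Theorem \ref{crit}, and the second disproves a conjecture from \cite{M1}. The proofs of the results above are in \S\ref{proofs}, and \S\ref{earlier} describes the sources of the ideas used in them.

\section{Examples}\label{examples}

{\bf Example 1}. Let $\KK=\RR$ and $d=2$, let $A_1$ be the rotation through $\pi/2$, and let $\|A_2\|<1/\sqrt2$. Then $(A_1,A_2)$ has characteristic word $(1)$. This can fail when $\|A_2\|=1/\sqrt2$.

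\begin{proof}
The pair is irreducible because $A_1$ has no real eigenvector, and its joint spectral radius is $1$. Take $z=(2)$ and $m=1$ in \eqref{cert}. The left side is at most $\|A_2\|$. The right side is at least $1/\sqrt2$, since $u$ and $A_1u$ form an orthonormal basis. Hence Theorem \ref{crit} applies. On the other hand, the matrix $A_2=\frac12(I+A_1)$ has Euclidean norm $1/\sqrt2$, and it has operator norm $1$ for the maximum norm on $\RR^2$. That norm is preserved by $A_1$, so it is a Barabanov norm for the pair.
\end{proof}

A norm $p$ is \emph{extremal} for $\cA$ if $p(A_i)\leq\varrho(\cA)$ for all $i$. Conjecture 1.2 in the arXiv version of \cite{M1} asserts that Theorem \ref{stab} remains true when ``every Barabanov norm'' is replaced by ``some extremal norm'' in the strong finiteness hypothesis. The next example shows that it does not, over either field, already for $\omega=(1)$.

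\medskip
{\bf Example 2}. For $\varepsilon\geq0$ let $\cA_\varepsilon=(A_1,A_2,A_3)$, where
\[A_1=\begin{pmatrix}1&\varepsilon\\0&1\end{pmatrix},\qquad
A_2=\begin{pmatrix}0&\frac12\\0&0\end{pmatrix},\qquad
A_3=\begin{pmatrix}0&0\\\frac12&0\end{pmatrix}.\]
Each $\cA_\varepsilon$ is irreducible, and it has an extremal norm $p$ with $p(A_2),p(A_3)<\varrho(\cA_\varepsilon)$ if and only if $\varepsilon=0$.

\begin{proof}
The matrices $A_2$ and $A_3$ have no common eigenvector, which gives irreducibility. If $\varepsilon=0$ then $\varrho(\cA_0)=1$ and the Euclidean norm has the stated property. Let $\varepsilon>0$, put $\varrho=\varrho(\cA_\varepsilon)$, and suppose that such a norm $p$ exists. The powers of $A_1$ are unbounded, so $\varrho\geq p(A_1)>1$. They grow only linearly, so $p(A_1^m)<\varrho^m$ for some $m$. Every other product of length $m$ contains $A_2$ or $A_3$, and therefore also has norm less than $\varrho^m$. This contradicts the formula for $\varrho$ as an infimum.
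\end{proof}

\section{Proofs of Theorems \ref{stab}, \ref{crit} and \ref{uniq} and Corollary \ref{fin}}\label{proofs}

\subsection{Proof of Theorem \ref{stab}}\label{pstab}

Let $n=|\omega|$. Suppose that $\cA^{(k)}\to\cA$ in $\mathcal{I}_r(\KK^d)$ and that $\omega$ is not a characteristic word for any $\cA^{(k)}$. We show that it is not one for $\cA$.

Put $\lambda_k=\varrho(\cA^{(k)})$. For each $k$ there are a word $z\nsim\omega$ of length $n$ and a Barabanov norm $p_k$ for $\cA^{(k)}$ with $p_k(A^{(k)}_z)=\lambda_k^n$. Let $v_k$ be a unit vector at which this operator norm is attained. After rescaling $p_k$ we have, for all $x\in\KK^d$,
\begin{equation}\label{before}
\max_jp_k(e_j)=1,\quad\ \max_ip_k\big(A^{(k)}_ix\big)=\lambda_kp_k(x),\quad\ p_k\big(A_z^{(k)}v_k\big)=\lambda_k^np_k(v_k).
\end{equation}
The numbers $\lambda_k\leq\max_i\|A_i^{(k)}\|$ are bounded. Passing to a subsequence, we may assume that $z$ does not depend on $k$, that $\lambda_k\to\lambda$, and that $v_k\to v\neq0$.

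The first equation in \eqref{before} gives $p_k(x)\leq\sqrt d\,\|x\|$. Hence
\[p(x):=\limsup_{k\to\infty}p_k(x)\]
is a finite seminorm, and $\limsup_kp_k(x_k)=p(x)$ whenever $x_k\to x$. Since upper limits commute with finite maxima, the upper limit of \eqref{before} is
\begin{equation}\label{after}
\max_jp(e_j)=1,\qquad\max_ip(A_ix)=\lambda p(x),\qquad p(A_zv)=\lambda^np(v).
\end{equation}
The subspace $\{x\colon p(x)=0\}$ is proper by the first equation and is invariant under every $A_i$ by the second. As $\cA$ is irreducible, $p$ is a norm. By \eqref{auto} it is a Barabanov norm for $\cA$, and $\lambda=\varrho(\cA)$. The third equation now gives $p(A_z)\geq\varrho(\cA)^n$, so $\omega$ is not a characteristic word for $\cA$. \qed

\subsection{Proof of Corollary \ref{fin}}

By Theorem \ref{stab} it suffices to prove the formula for $\cB=\cA$. It is trivial if $\varrho(\cA)=0$, so we may normalise to $\varrho(\cA)=1$. Let $n=|\omega|$, let $p$ be a Barabanov norm, and let $x\neq0$. Using \eqref{bar}, choose letters $i_1,i_2,\ldots$ with $p(A_{i_m}\cdots A_{i_1}x)=p(x)$ for all $m$. The product corresponding to any $n$ consecutive letters has operator norm $1$, so these letters form a cyclic permutation of $\omega$. In particular the blocks $(i_m,\ldots,i_{m+n-1})$ and $(i_{m+1},\ldots,i_{m+n})$ contain each letter equally often, which forces $i_{m+n}=i_m$. The word $z=(i_1,\ldots,i_n)\sim\omega$ therefore satisfies $p(A_z^m)=1$ for all $m$, and Gelfand's formula gives $\rho(A_\omega)=\rho(A_z)=1$. \qed

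\subsection{Proof of Theorem \ref{crit}}

Suppose that \eqref{cert} holds for unit vectors, and hence by homogeneity for all nonzero $u$ and $v$. Let $p$ be a Barabanov norm and let $u\neq0$. Choose $w$ of length $m$ with $p(A_wA_zu)=p(A_zu)$. By the Hahn--Banach theorem there is $v\neq0$ such that $|\langle y,v\rangle|\leq p(y)$ for all $y$, with equality at $y=A_wA_zu$. Then
\[p(A_zu)=|\langle A_wA_zu,v\rangle|<\max_{|w'|\leq m}|\langle A_{w'}u,v\rangle|\leq p(u).\]
Since operator norms are attained, $p(A_z)<1$.

Conversely, suppose that $p(A_z)<1$ for every Barabanov norm $p$. At least one such norm exists, so the products $A_w$ are bounded, and the functions
\[g_m(u,v)=\sup_{|w|\geq m}|\langle A_wu,v\rangle|,\qquad h_m(u,v)=\max_{|w|\leq m}|\langle A_wu,v\rangle|\]
are finite and continuous. As $m$ grows, $g_m$ decreases and $h_m$ increases to $g_0$. The sets $U_m$ of pairs of unit vectors with $g_m(A_zu,v)<h_m(u,v)$ are therefore open and increasing. We claim that every pair of unit vectors lies in one of them. By compactness a single $U_m$ will then contain all such pairs, which gives \eqref{cert}.

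Fix a unit vector $v$ and put $p_v(u)=\lim_mg_m(u,v)$. Since $\max_ig_m(A_iu,v)=g_{m+1}(u,v)$, the seminorm $p_v$ solves \eqref{bar} with $\lambda=1$. Its kernel is invariant, so it is either a Barabanov norm or zero. Let $u$ be a unit vector. In the first case $p_v(A_zu)<p_v(u)\leq g_0(u,v)$. In the second case $p_v(A_zu)=0<g_0(u,v)$, because the vectors $A_wu$ span $\KK^d$. In both cases $\lim_mg_m(A_zu,v)<\lim_mh_m(u,v)$, and the claim follows. \qed

\medskip
To recover Theorem \ref{stab}, note that for fixed $m$ and $z$ the condition \eqref{cert} is a strict inequality between continuous functions on a compact set, and so persists under small perturbations of the matrices. It remains to check that normalisation respects closeness. If $\varrho(\cA)=1$, $p$ is a Barabanov norm for $\cA$, and $\delta=\max_ip(B_i-A_i)<1$, then
\[(1-\delta)p(x)\leq\max_ip(B_ix)\leq(1+\delta)p(x),\]
and iteration gives $|\varrho(\cB)-1|\leq\delta$. Thus $\cB/\varrho(\cB)\to\cA$ as $\cB\to\cA$. (If $\varrho(\cA)=0$, the strong finiteness hypothesis can hold only when there are no words $z\nsim\omega$ to test, and then it holds everywhere.)

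\subsection{Proof of Theorem \ref{uniq}}

Normalise to $\varrho(\cA)=1$. Let $p$ and $q$ be Barabanov norms, and let $u_0$ and $v_0$ be any nonzero vectors. By \eqref{bar} we may choose trajectories $u_m=A_{i(m)}u_{m-1}$ and $v_m=A_{j(m)}v_{m-1}$ along which $p(u_m)$ and $q(v_m)$ are constant. No $A_i$ increases either norm, so for all $m$
\begin{equation}\label{traj}
p(u_m)=p(u_0),\quad q(u_m)\leq q(u_0),\qquad p(v_m)\leq p(v_0),\quad q(v_m)=q(v_0).
\end{equation}
Neither trajectory tends to zero. By the unbounded agreements property there are, for each $\ell$, a product $P_\ell$ of length $\ell$ and indices $a_\ell,b_\ell$ such that $P_\ell u_{a_\ell}=u_{a_\ell+\ell}$ and $P_\ell v_{b_\ell}=v_{b_\ell+\ell}$. The bounded sequence $(P_\ell,u_{a_\ell},v_{b_\ell})$ has an accumulation point $(P,x,y)$, and $P\in\mathcal{S}(\cA)$. By continuity, \eqref{traj} holds with $Px$ and $Py$ in place of $u_m$ and $v_m$. These two vectors are therefore nonzero, and they are proportional by the rank one property. Hence
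\[\frac{p(u_0)}{q(u_0)}\leq\frac{p(Px)}{q(Px)}=\frac{p(Py)}{q(Py)}\leq\frac{p(v_0)}{q(v_0)}.\]
Since $u_0$ and $v_0$ were arbitrary, $p/q$ is constant. \qed

\section{Connections with earlier work}\label{earlier}

The idea of transferring an offending norm from nearby tuples to the limiting tuple is that of \cite[Lemma 3.1]{M1}. An earlier upper semicontinuity theorem for the set of extremal norms is due to Wirth \cite{W2}. Forming a seminorm as an upper limit, and using irreducibility to remove its kernel, is the classical way to construct a Barabanov norm for a single tuple \cite{Ba,W1}; see also \cite[\S2]{Br}. There the limit is taken over the length of the products, as it is in our proof of Theorem \ref{crit}. The simplification in \S\ref{pstab} comes from taking it over the perturbation instead, so that one step replaces the eccentricity estimate, the compactness of the family of norms, and the continuity of $\varrho$. This use of upper limits in place of uniform convergence resembles the relaxed limits of Barles and Perthame \cite{BP} for Bellman equations.

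In the proof of Theorem \ref{uniq}, the construction of a limit matrix from common blocks of two trajectories is Morris's, who traces his argument to a lemma of Bousch \cite[Lemme C]{Bo} in ergodic optimisation. Our change is to start from arbitrary vectors and use the inequalities \eqref{traj}, which makes the extremal sets and the proof of their invariance unnecessary. Chitour, Gaye and Mason \cite{CGM} also compare two Barabanov norms along extremal trajectories, in continuous time.

Different sufficient conditions for uniqueness were obtained by Morris \cite{M2} and by Protasov \cite{P}. The invariant polytope algorithm of Guglielmi and Protasov \cite{GP} gives another robust certificate for the finiteness property. It requires a dominant product with a simple leading eigenvalue, whereas Theorems \ref{stab} and \ref{crit} contain no assumption on eigenvalues. Theorem \ref{crit}, on the other hand, presupposes the value of $\varrho(\cA)$, and its proof gives no bound on $m$.

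\end{document}
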